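# An exact and effective converse to Berndtsson's theorem for vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Hermitian holomorphic vector bundle on a projective fibration is Nakano semi-positive if and only if all its adjoint direct images, twisted by semi-positive line bundles, are Nakano semi-positive. We also find the exact curvature condition corresponding to Griffiths semi-positivity of these direct images. One explicit twisting line bundle suffices. For the converse with a Griffiths conclusion, we allow measurable metrics and Kähler classes, and we find the optimal size of the twist.

## 1. Introduction

Throughout, $p:X\to Y$ is a proper surjective holomorphic map of connected complex manifolds, with $\dim Y=m\ge1$ and $\dim X=m+n$, $n\ge1$. Let $X^{\rm reg}$ be the preimage of the set of regular values.

For a holomorphic vector bundle $G$ on $X$, let $Y_G$ be the set of regular values near which $h^0(X_y,K_{X_y}\otimes G)$ is constant. It contains the complement of a proper analytic subset. By Grauert's theorem,
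$$V(G):=p_*(K_{X/Y}\otimes G)|_{Y_G}$$
is a vector bundle with fibres $H^0(X_y,K_{X_y}\otimes G)$. A metric on $G$ induces an $L^2$ metric on $V(G)$. Metrics are smooth unless stated otherwise.

We regard curvature as the Hermitian form
$$\Theta_G(\tau,\tau)=\sum\langle\Theta_{a\bar b}\tau^a,\tau^b\rangle,\qquad \tau=\sum\partial_a\otimes\tau^a\in T_X\otimes G.$$
A real $(1,1)$-form $\omega$ acts on such tensors as $\omega\otimes\mathrm{id}$. A bundle is *$k$-semi-positive* if its curvature is nonnegative on tensors of rank at most $k$. On $Y$, the cases $k=1$ and $k=m$ are Griffiths and Nakano semi-positivity. The *horizontal rank* of $\tau$ is the rank of $(dp\otimes\mathrm{id})\tau$.

### Previous results

Let $X$ be Kähler and $p$ a submersion. Berndtsson [B] proved that $V(L)$ is Nakano semi-positive for every semi-positive line bundle $L$. Mourougane and Takayama [MT] extended this to Nakano semi-positive vector bundles.

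The strongest converse for proper fibrations that I know is the following.

**Theorem (Xu–Yang [XY2]).** *Let $X$ be projective, $p$ a submersion, and $L$ a smooth Hermitian line bundle with $H^0(X_y,K_{X_y}\otimes L)\ne0$ for some $y$. If $p_*(K_{X/Y}\otimes L\otimes E)$ is Griffiths semi-positive for every semi-positive Hermitian line bundle $E$, then $L$ is semi-positive.*

Their proof also covers noncompact $X$ carrying a positive line bundle with a nonzero section. It uses arbitrarily high powers of that bundle.

Earlier, Li, Xu and Zhou [LXZ] treated product families. Xu and Yang [XY1] treated strongly upper semicontinuous scalar weights on domains in $\mathbb C^{m+n}$. Deng, Ning, Wang and Zhou [DNWZ] characterized Nakano positivity by a different condition, namely optimal $L^2$ estimates for $\bar\partial$.

### New results

For a bundle of rank $r$ and an integer $1\le k\le m$, put
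$$q=\min\{n,\max(r-k,0)\}.$$

**Theorem A.** *Suppose that $X$ carries a positive line bundle. For a Hermitian holomorphic vector bundle $F$ of rank $r$, the following are equivalent.*

1. *$\Theta_F(\tau,\tau)\ge0$ for every tensor $\tau$ over $X^{\rm reg}$ of horizontal rank at most $k$.*
2. *$V(F\otimes E)$ is $k$-semi-positive for every semi-positive Hermitian line bundle $E$.*

*If $X$ is projective and $B$ is very ample, they are also equivalent to:*

3. *$V(F\otimes B^{n+q+1})$ is $k$-semi-positive for every semi-positive metric on the single bundle $B^{n+q+1}$, and $K_{X_{p(x)}}\otimes F\otimes B^{n+1}$ is generated at $x$ for a dense set of $x\in X^{\rm reg}$.*

Here are three special cases.

- For $k=m$: **$F$ is Nakano semi-positive if and only if all its twisted direct images are.** There is no restriction on the rank, even if $Y$ is a curve.
- For $k=1$: all twisted direct images are Griffiths semi-positive if and only if $F$ is Nakano semi-positive on the preimage of every smooth curve germ of regular values.
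- For $r=k=1$ we recover the Xu–Yang theorem, without its nonvanishing and submersion hypotheses.

A generation hypothesis is needed in (3), since the direct image vanishes when $F$ is very negative.

Theorem A follows from a statement about Kähler classes. For a closed real $(1,1)$-form $\omega$, put
$$\mathcal P(\omega)=\{u\in C_c^\infty(X,\mathbb R):\ \omega+i\partial\bar\partial u\ge0\}.$$

**Theorem B.** *Let $\omega$ be a Kähler form on $X$ and $(G,h)$ a Hermitian bundle of rank $r$. Assume that the $L^2$ metric of $he^{-u}$ on $V(G)$ is $k$-semi-positive for every $u\in\mathcal P(\omega)$.*

*Let $y\in Y_G$ and $x\in X_y$. Let $B$ be a line bundle on a neighbourhood of $X_y$ whose sections there embed $X_y$ in projective space. Suppose that*

- *$[\omega]-2\pi(n+q)c_1(B)$ is a Kähler class on $X_y$;*
- *$K_{X_y}\otimes G\otimes B^{-q}$ is generated at $x$.*

*Then $(\Theta_G-\omega)(\tau,\tau)\ge0$ for all $\tau\in T_xX\otimes G_x$ of horizontal rank at most $k$.*

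Next, let $h$ be a measurable metric, finite and positive definite almost everywhere. The $L^2$ norm $\|s\|_u$ of $he^{-u}$ may now be infinite. We set
$$\|\lambda\|_u=\sup\{|\lambda(s)|:\|s\|_u\le1\}.$$
We call $V(G)$ Griffiths semi-positive if, for each local holomorphic section $\lambda$ of $V(G)^*$, the function $\log\|\lambda\|_u$ agrees almost everywhere with a plurisubharmonic (psh) function, possibly $\equiv-\infty$.

For $x\in X^{\rm reg}$, let $\mu$ be the blow-up of $X_{p(x)}$ at $x$, with exceptional divisor $D$. The fibrewise Seshadri constant is
$$\epsilon(\omega;x)=\sup\{c:\ \mu^*[\omega]-2\pi c[D]\text{ is Kähler}\}.$$

**Theorem C.** *Let $\omega$ be a Kähler form on $X$ satisfying one of the following conditions.*

- *(S) $\epsilon(\omega;x)>n$ for all $x\in X^{\rm reg}$ outside a proper analytic subset $Z\subset X$.*
- *(V) $X$ is projective and $\omega=n\theta$, where $\theta$ is a curvature form of a very ample line bundle $B$.*

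*Let $h$ be a measurable metric on a vector bundle $G$, locally bounded below by a smooth metric. Assume that for almost every $x$, the sections of finite norm on $X_{p(x)}$ generate $K_{X_{p(x)}}\otimes G$ at $x$. Assume also that $V(G)$ is Griffiths semi-positive for $he^{-u}$, for every $u\in\mathcal P(\omega)$.*

*Then, after changing $h$ on a null set, $he^{\varphi}$ is a Griffiths semi-positive singular metric for every local potential $\varphi$ of $\omega$.*

Taking $G=F\otimes B^n$, we see that the single twist $B^n$ already forces Griffiths semi-positivity of $F$. The constant $n$ is optimal, even for smooth metrics on line bundles.

**Theorem D.** *Let $X=\mathbb P^n\times Y$ with $Y$ projective. Let $\theta=\theta_{FS}+\theta_Y$ be a positive curvature form of $B=\mathcal O(1)\boxtimes B_Y$, where $B_Y$ is very ample. For every real $0\le c<n$, the bundle $G=B^{2n+2}$ has a smooth metric $h$ such that:*

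- *$V(G)$ is Nakano positive for $he^{-u}$, for every $u\in\mathcal P(c\theta)$;*
- *$\Theta_G-c\theta$ is negative definite at some point.*

So $B^n$ cannot be replaced by $B^{n-1}$. The constant $n$ in (S), and in Theorem B when $q=0$, cannot be lowered. I do not know whether $n+q$ is optimal when $q>0$.

### The idea

The weights in [XY1, XY2] concentrate along a section of $p$, and so test directions tangent to that section. Nakano positivity involves tensors that span all of $T_xX$. We reach them by using pairs of colliding poles with different velocities.

For $m=n=1$, take poles along $z=t$ and $z=\eta$. At $t=0$, the vector fields
$$z\partial_t,\qquad (z-\eta)\partial_z-\eta\partial_t$$
are tangent to both poles, so the curvature of the twist costs nothing on them. As $\eta\to0$ they tend to $z\partial_t$ and $z\partial_z$. Every tensor is thus recovered up to the scalar factor $z$.

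## 2. Two lemmas

Write $\widetilde\max$ for a regularized maximum that equals $\max$ when its arguments differ by at least $1$. The first lemma is a standard gluing argument; compare [DNWZ, XY2].

**Lemma 1.** *Let $\kappa$ be a Kähler form on a manifold $M$. Let $C$ be a point, or a regular fibre of $p$ if $M=X$. Let $v$ be smooth near $C$ with $\kappa+i\partial\bar\partial v\ge0$, and let $\Omega$ be a neighbourhood of $C$.*

*For all large $N$ there is $u\in C_c^\infty(\Omega)$ with $\kappa+i\partial\bar\partial u\ge0$ and $u=v-N$ near $C$. If the inequality for $v$ is strict off $C$, so is the one for $u$.*

*Proof.* Let $\rho$ be the squared norm of coordinates centred at the point, or of base coordinates centred at $p(C)$. Choose $a>0$ so that $\{\rho\le2a\}$ is compact and lies in $\Omega$ and in the domain of $v$. Let $\chi$ be a cutoff equal to $1$ near $0$ and to $0$ on $[a,\infty)$.

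For small $\delta>0$, the function $w=\delta\chi(\rho)\log\rho$ satisfies $\kappa+i\partial\bar\partial w>0$ off $C$. Take $u=\widetilde\max(w,v-N)$ on $\{\rho<2a\}$ and $u=0$ elsewhere. ∎

Positivity is local on $Y$ and is unaffected by constant factors. Hence **the hypotheses of Theorems B and C also hold for every smooth $\omega$-psh function $u$ on $p^{-1}(U)$, for any open $U\subset Y_G$.**

Now fix a Kähler form $\omega$ on $X$, coordinates $t$ centred at a point $0\in Y_G$, and a tensor
$$\sigma=\sum_j\partial_{t_j}\otimes s_j\in T_0Y\otimes V(G)_0.$$
A *lift* of $\sigma$ is a smooth section $\tau$ of $T_X|_{X_0}\otimes K_{X_0}\otimes G$ with $dp(\tau)=\sigma$. Since the $s_j$ are holomorphic, $\bar\partial\tau$ takes values in $T_{X_0}\otimes K_{X_0}\otimes G$. Because of the factor $K_{X_0}$, Hermitian expressions in $\tau$ are densities on $X_0$.

The next lemma is a variational form of the curvature computations of [B, MT]; see also [LY]. We include a proof because no positivity of $G$ may be assumed.

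**Lemma 2.** *We have*
$$\Theta_{V(G)}(\sigma,\sigma)=\min_{\tau\text{ lifts }\sigma}\ \int_{X_0}\Big(\Theta_G(\tau,\tau)+|\bar\partial\tau|^2\Big).$$

*Proof.* Extend the $s_j$ to holomorphic sections of $V(G)$ whose covariant derivatives vanish at $0$. Writing $(\cdot,\cdot)$ for the $L^2$ product,
$$T:=\Theta_{V(G)}(\sigma,\sigma)=-\sum_{j,l}\partial_j\partial_{\bar l}(s_j,s_l)\big|_{t=0}.$$
Identify $K_{X/Y}$ with $K_X$ using $dt$. By a partition of unity, extend a given lift $\tau$ near $X_0$ so that $dp(\tau)=\sum\partial_{t_j}\otimes s_j$.

Use local coordinates $(t,z)$ and sum over repeated indices. The indices $a,b$ run over all coordinates, and $\alpha,\beta$ over the $z$-coordinates. Let $\nabla$ be the Chern connection of $G$. The divergence $\delta=\nabla_a\tau^a$ is a globally defined section of $K_X\otimes G$. From $[\nabla_a,\partial_{\bar b}]=\Theta_{a\bar b}$ we get
$$\partial_a\partial_{\bar b}\langle\tau^a,\tau^b\rangle
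=2\operatorname{Re}\partial_{\bar b}\langle\delta,\tau^b\rangle-|\delta|^2+\Theta_G(\tau,\tau)+\langle\partial_{\bar b}\tau^a,\partial_{\bar a}\tau^b\rangle. \tag{1}$$

For a density-valued vector field $w$, Stokes' theorem gives $\int_{X_t}\partial_aw^a=\partial_j\int_{X_t}w^j$. So for every holomorphic section $s$ of $V(G)$,
$$\int_{X_t}\langle\delta,s\rangle=\partial_j(s_j,s). \tag{2}$$
In particular, $\delta|_{X_0}$ is orthogonal to $V(G)_0$.

By Stokes' theorem and (2), both $\partial_a\partial_{\bar b}\langle\tau^a,\tau^b\rangle$ and $\partial_{\bar b}\langle\delta,\tau^b\rangle$ have integral $-T$ over $X_0$.

The horizontal components of $\tau$ are holomorphic, so only vertical indices contribute to the last term of (1). Put $\tau^\flat=\omega_{a\bar\beta}\tau^a\,d\bar z_\beta$ on $X_0$. Since $d\omega=0$, that last term equals $|\bar\partial\tau|^2-|\bar\partial\tau^\flat|^2$, as one sees in fibre coordinates orthonormal at a point. Integrating (1) therefore gives
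$$T=\int_{X_0}\Big(\Theta_G(\tau,\tau)+|\bar\partial\tau|^2\Big)-\|\delta\|^2-\|\bar\partial\tau^\flat\|^2.$$

It remains to make the last two terms vanish. The map $v\mapsto v^\flat$ identifies vertical tensors with $K_{X_0}\otimes G$-valued $(0,1)$-forms. Adding such a $v$ to $\tau$ changes $\delta|_{X_0}$ by $-\bar\partial^*v^\flat$.

Start from the lift with $\tau^\flat=0$. Since $\delta\perp V(G)_0$, Hodge theory gives a $\bar\partial$-closed form $v^\flat$ with $\bar\partial^*v^\flat=\delta$. The lift $\tau+v$ attains equality. ∎

## 3. Proof of Theorem B

Put $R=\Theta_G-\omega$ and take coordinates $t$ centred at $y$. Give $B$ the Fubini–Study metric defined by a finite-dimensional space of sections embedding $X_0$. Its curvature $\theta$ is semi-positive near $X_0$.

By the $\partial\bar\partial$-lemma, there is a function $v_0$ such that $\omega-(n+q)\theta+i\partial\bar\partial v_0$ is positive on $X_0$. Extend $v_0$ and add a large multiple of $|t|^2$, so that this form is Kähler near $X_0$. Replacing $(\omega,h)$ by $(\omega+i\partial\bar\partial v_0,he^{-v_0})$ changes neither $R$ nor the local form of the hypothesis. We may thus assume that near $X_0$,
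$$\omega=(n+q)\theta+\kappa,\qquad\kappa\text{ Kähler}.$$
We fix a volume form on $X_0$ and regard densities as functions.

### Step 1. Coordinates adapted to the tensor

Let $\tau_0\in T_xX\otimes G_x$ have horizontal rank at most $k$. By density, we may assume that this rank is $\min(k,r)$.

Let $S\subset T_xX$ be the image of $\tau_0:G_x^*\to T_xX$. Then $\dim dp(S)\le k$ and $\dim(S\cap T_xX_0)\le q$. So there are $n-q$ covectors that vanish on $S$ and are independent on $T_xX_0$. Hence, in suitable coordinates $(t,z)$ centred at $x$,
$$\tau_0=\sum_{j\le k}\partial_{t_j}\otimes e_j^0+\sum_{\alpha\le q}\partial_{z_\alpha}\otimes f_\alpha^0. \tag{3}$$

Only the differentials $dz_\alpha(x)$ matter in (3). Since $B$ embeds $X_0$, we may take $z_\alpha=b_\alpha/b_0$, where $b_0,\dots,b_n$ are sections of $B$ near $X_0$ and $b_0(x)\ne0$. The horizontal derivatives are adjusted by adding to $b_\alpha$ a linear function of $t$ times $b_0$.

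The sections vanishing at $x$ have no other base point on $X_0$. By Bertini's theorem, after an arbitrarily small perturbation keeping $b_\alpha(x)=0$ for $\alpha\ge1$, the divisors
$$D_\alpha=\{b_\alpha=0\}\cap X_0,\qquad 0\le\alpha\le n,$$
are smooth and cross normally. If we keep the coefficients in (3), the tensor changes arbitrarily little. So we may assume normal crossings.

### Step 2. Vector fields

There are smooth sections $H_1,\dots,H_k,W_1,\dots,W_q$ of $T_X|_{X_0}$ such that:

- $dp(H_j)=\partial_{t_j}$ and $dp(W_\alpha)=0$;
- for $1\le\beta\le n$, we have $dz_\beta(H_j)=0$ and $dz_\beta(W_\alpha)=\delta_{\alpha\beta}$ on a neighbourhood of $D_\beta$, off $D_0$;
- $|\nabla b_0(H_j)|+|\nabla b_0(W_\alpha)|\le C|b_0|$.

To construct them near a point, let $I$ be the set of $\alpha$ for which $D_\alpha$ contains that point. Choose a chart whose closure misses the other divisors. Trivialize $B$, using $b_0$ if $0\notin I$. Then $t$ and the $b_\alpha$, $\alpha\in I$, are part of a coordinate system. In it, take $H_j=\partial/\partial t_j$. Take $W_\alpha=b_0\,\partial/\partial b_\alpha$ if $\alpha\in I$, and $W_\alpha=0$ otherwise. Glue these by a finite partition of unity.

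Near $x$ the conditions force $H_j=\partial_{t_j}$ and $W_\alpha=\partial_{z_\alpha}$.

Choose $e_j,f_\alpha\in H^0(X_0,K_{X_0}\otimes G\otimes B^{-q})$ with values $e_j^0,f_\alpha^0$ at $x$, in the frames $dz$ and $b_0$. Put
$$\tau=\sum_{j\le k}H_j\otimes e_j+\sum_{\alpha\le q}W_\alpha\otimes f_\alpha.$$
Then $\tau(x)=\tau_0$, and $\bar\partial\tau=0$ near $x$.

### Step 3. Colliding divisors

Let $P=b_1\cdots b_q$ and $P_\alpha=b_0P/b_\alpha$ for $1\le\alpha\le q$, with $P=1$ if $q=0$. For small $\eta>0$ define
$$\tau_\eta=P\tau-\eta\sum_{\alpha\le q}P_\alpha\,(W_\alpha+H_1)\otimes f_\alpha.$$
This is a lift of
$$\partial_{t_1}\otimes\Big(Pe_1-\eta\sum_{\alpha\le q} P_\alpha f_\alpha\Big)+\sum_{j=2}^k\partial_{t_j}\otimes Pe_j\ \in T_0Y\otimes V(G)_0,$$
which has rank at most $k$.

Put $\Delta_\eta=\prod_{\alpha=1}^q(|b_\alpha|+\eta|b_0|)$. Since $P$ and the $P_\alpha$ are holomorphic,
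$$|\tau_\eta|+|\bar\partial\tau_\eta|\le C\Delta_\eta, \tag{4}$$
with $C$ independent of $\eta$.

Let $\Gamma$ be the following collection of $n+q$ sections of $B$ near $X_0$:
$$b_\beta-t_1b_0\quad(1\le\beta\le q),\qquad b_\beta-\eta b_0\quad(1\le\beta\le q),\qquad b_\beta\quad(q<\beta\le n).$$
We claim the tangency estimate
$$|\nabla g(\tau_\eta)|\le C_\eta\,|g|\,\Delta_\eta\quad\text{on }X_0,\qquad g\in\Gamma. \tag{5}$$

Away from a fixed neighbourhood of the corresponding $D_\beta$, the norm $|g|$ is bounded below, and (5) follows from (4).

Near $D_\beta$, write $g=b_0\gamma$, so that $\nabla g=b_0\,d\gamma+\gamma\nabla b_0$. By Step 2, the second term contributes $O(|g|\Delta_\eta)$. For $\beta>q$ the first term contributes zero. For $\beta\le q$ we compute
$$d(z_\beta-\eta)(\tau_\eta)=(z_\beta-\eta)P_\beta f_\beta,$$
$$d(z_\beta-t_1)(\tau_\eta)=P(f_\beta-e_1)+\eta\sum_{\alpha\ne\beta}P_\alpha f_\alpha.$$
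After multiplication by $b_0$, the first expression is $(b_\beta-\eta b_0)P_\beta f_\beta$, and $|P_\beta|\le\Delta_\eta/\eta$. In the second, each of the monomials $P$ and $P_\alpha$ contains the factor $b_\beta$. Its product with $b_0$ is therefore bounded by $C_\eta|b_\beta|\Delta_\eta$. As $t_1=0$ on $X_0$, this proves (5).

We also need an integrability estimate. Fix $\frac12<c<1$. Since $|b_\alpha|+\eta|b_0|\le2|b_\alpha|+|b_\alpha-\eta b_0|$, on $X_0$ we have
$$\Delta_\eta^2\prod_{g\in\Gamma}|g|^{-2c}\le C\prod_{\alpha=1}^q\Big(|b_\alpha|^{-2c}+|b_\alpha-\eta b_0|^{-2c}\Big)\prod_{\alpha=q+1}^n|b_\alpha|^{-2c}. \tag{6}$$
For $1<s<1/c$, the right side is bounded in $L^s(X_0)$, uniformly for small $\eta$. To see this, use the charts of Step 2 and integrate first in the coordinates $b_\alpha$, $\alpha\in I\setminus\{0\}$, with $b_0$ fixed.

### Step 4. Testing the hypothesis

Let $v$ be smooth near $X_0$ with $\kappa_v:=\kappa+i\partial\bar\partial v\ge0$. Put
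$$u=v+c\sum_{g\in\Gamma}\log(|g|^2+\varepsilon^2).$$
A direct computation gives
$$\theta_{g,\varepsilon}:=\theta+i\partial\bar\partial\log(|g|^2+\varepsilon^2)
=\frac{\varepsilon^2\theta}{|g|^2+\varepsilon^2}+\frac{\varepsilon^2\,i\nabla g\wedge\overline{\nabla g}}{(|g|^2+\varepsilon^2)^2}\ge0.$$
Hence
$$\omega+i\partial\bar\partial u=\kappa_v+(1-c)(n+q)\theta+c\sum_g\theta_{g,\varepsilon}\ge0.$$
Write $R_c=R+\kappa_v+(1-c)(n+q)\theta$. The hypothesis and Lemma 2, applied to $he^{-u}$ and $\tau_\eta$, give
$$0\le\int_{X_0}\Big[R_c(\tau_\eta,\tau_\eta)+|\bar\partial\tau_\eta|^2+c\sum_g\theta_{g,\varepsilon}(\tau_\eta,\tau_\eta)\Big]\,e^{-v}\prod_g(|g|^2+\varepsilon^2)^{-c}.$$
We take three successive limits.

*First let $\varepsilon\to0$.* By (4) and (5), $\theta_{g,\varepsilon}(\tau_\eta,\tau_\eta)\le C'_\eta\Delta_\eta^2$, and this term tends to $0$ wherever $g\ne0$. By (6) and dominated convergence,
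$$0\le\int_{X_0}\Big[R_c(\tau_\eta,\tau_\eta)+|\bar\partial\tau_\eta|^2\Big]e^{-v}\prod_g|g|^{-2c}.$$

*Next let $\eta\to0$.* The integrands converge almost everywhere and are bounded in $L^s$, by (4) and (6). Vitali's theorem gives
$$0\le\int_{X_0}\Big[R_c(\tau,\tau)+|\bar\partial\tau|^2\Big]e^{-v}\prod_{\alpha=1}^q|b_\alpha|^{2-4c}\prod_{\alpha=q+1}^n|b_\alpha|^{-2c}.$$

*Finally multiply by $(1-c)^n$ and let $c\to1$.* On $\mathbb C$, the measures $(1-c)|\zeta|^{-2c}d\lambda$ and $(1-c)|\zeta|^{2-4c}d\lambda$ converge locally weakly to $\pi\delta_0$ and $\frac\pi2\delta_0$. By normal crossings,
$$0\le\sum_{x'\in D_1\cap\dots\cap D_n}a_{x'}\,e^{-v(x')}\Big[(R+\kappa_v)(\tau,\tau)+|\bar\partial\tau|^2\Big](x'). \tag{7}$$
The sum is finite and includes $x$. The numbers $a_{x'}>0$ do not depend on $v$.

### Step 5. Isolating $x$

Let $\phi$ be a potential of $\kappa$ near $x$ with $\phi(x)=0$. By Lemma 1, for all large $N$ we may choose $v$ equal to $-\phi-N$ near $x$ and to $0$ near the other points $x'$.

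The term of (7) at $x$ is then $a_xe^NR(\tau,\tau)(x)$. The other terms do not depend on $N$. Letting $N\to\infty$ gives $R(\tau_0,\tau_0)\ge0$. ∎

## 4. Proof of Theorem A

**(1)⇒(2).** Every lift of a tensor of rank at most $k$ has horizontal rank at most $k$ at each point. So the integrand in Lemma 2 is nonnegative for $G=F\otimes E$.

**(2)⇒(1).** Let $U$ be relatively compact and open in the set of regular values. Choose a power $B$ of the positive line bundle that is relatively very ample over $U$. Choose $N>n+q$ so that $K_{X/Y}\otimes F\otimes B^{N-q}$ is relatively generated over $U$.

Apply Theorem B with $G=F\otimes B^N$ and $\omega$ the curvature form of $B^N$. Its hypothesis holds because each $u\in\mathcal P(\omega)$ defines a semi-positive metric on $B^N$. Since $\Theta_G-\omega$ is the curvature of $F$, we obtain (1) over $U\cap Y_G$, and by continuity over $U$.

**(3)⇒(1).** Apply Theorem B in the same way with $N=n+q+1$, at the given dense set of points, and use continuity.

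**(1)⇒(3).** Only generation remains to be checked. Vertical tensors have horizontal rank zero, so $F$ is Nakano semi-positive on every regular fibre. Nakano's vanishing theorem gives
$$H^i(X_y,K_{X_y}\otimes F\otimes B^{n+1-i})=0\qquad(i\ge1).$$
By Castelnuovo–Mumford regularity, $K_{X_y}\otimes F\otimes B^{n+1}$ is globally generated. ∎

## 5. Proof of Theorem C

Concentration along affine sections, combined with Lebesgue points, comes from [XY1]. Here we must concentrate within a fixed cohomology class, and we do so at the critical exponent $n$. The link between Seshadri constants and logarithmic poles is due to Demailly [D].

**Lemma 3.** *Let $\Sigma$ be the image of a local holomorphic section of $p$ through $x\in X^{\rm reg}$, with $x\notin Z$ in case (S). Then there exist*

- *a neighbourhood $U$ of $p(x)$;*
- *a chart $\mathcal N\simeq U\times\{|z|<\rho\}$ in which $\Sigma=\{z=0\}$, and a potential $\varphi$ of $\omega$ on $\mathcal N$;*
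- *smooth $\omega$-psh functions $v_\varepsilon$ on $p^{-1}(U)$, for $0<\varepsilon\le1$,*

*such that, with $C$ independent of $\varepsilon$,*
$$\big|\varphi+v_\varepsilon-n\log(\varepsilon^2+|z|^2)\big|\le C|z|^2\ \text{ on }\mathcal N,\qquad v_\varepsilon\ge-C\ \text{ off }\mathcal N.$$

*Proof.* We shrink $U$ as needed.

*Case (V).* Start from a basis $b_0,\dots,b_l$ of $H^0(X,B)$. After an invertible linear change with coefficients holomorphic in $t$, we may assume that:

- $b_1,\dots,b_l$ vanish on $\Sigma$;
- $z_\alpha=b_\alpha/b_0$, $1\le\alpha\le n$, are fibre coordinates near $\Sigma$;
- $b_i/b_0=O(|z|^2)$ for $i>n$.

By very ampleness, $b_1,\dots,b_l$ have no common zero off $\Sigma$. Take
$$v_\varepsilon=n\log\Big(\varepsilon^2|b_0|^2+\sum_{i\ge1}|b_i|^2\Big),\qquad\varphi=-n\log|b_0|^2.$$

*Case (S).* Let $\mu$ be the blow-up of $\Sigma$. Let $D$ be its exceptional divisor, with canonical section $s_D$ and a metric of curvature $\theta_D$. For some $c>n$, the class of $\mu^*\omega-c\theta_D$ is Kähler on the central fibre. As at the start of Section 3, there is a smooth $w_0$ with $\mu^*\omega-c\theta_D+i\partial\bar\partial w_0>0$ near that fibre.

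Then $w=w_0+c\log|s_D|^2$ is smooth and $\omega$-psh on $p^{-1}(U)\setminus\Sigma$. In a relatively compact chart $U\times\{|z|<1\}$ with $\Sigma=\{z=0\}$, it equals $c\log|z|^2+O(1)$. On this chart set
$$v_\varepsilon=\widetilde\max\big(w,\ n\log(\varepsilon^2+|z|^2)-\varphi\big),$$
and set $v_\varepsilon=w$ elsewhere. After adding a large constant to the potential $\varphi$, the two definitions agree for $\frac12\le|z|<1$. Since $c>n$, the function $v_\varepsilon$ equals the second argument on some $\{|z|<\rho\}$ with $\rho$ independent of $\varepsilon$. ∎

*Proof of Theorem C.* After a change on a null set, $h$ is Borel, positive definite, and locally bounded below at every point. This does not affect the hypotheses.

Call $x$ *good* if the sections of finite norm generate at $x$, and $x$ is a Lebesgue point of the matrix $h|_{X_{p(x)}}$. Generation at $x$ implies that $h$ is integrable near $x$ on the fibre. The set of fibrewise Lebesgue points is Borel. So by the theorems of Lebesgue and Fubini, almost every point is good.

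Let $\xi$ be a nowhere vanishing local holomorphic section of $G^*$, and put
$$f=\log|\xi|^2_{h^*}-\varphi,\qquad f_N=\max(f,-N).$$
The function $f$ is locally bounded above. We show that it agrees almost everywhere with a psh function. This property does not depend on the potential $\varphi$. At first we work over $Y_G$ and off $Z$.

**Restriction to a section.** Let $\Sigma$ be a local section, almost all of whose points are good. Apply Lemma 3, with $\mathcal N$ relatively compact in the domain of $\xi$. Put
$$M_\varepsilon=\int_{|z|<\rho}\frac{d\lambda(z)}{(\varepsilon^2+|z|^2)^n},\qquad
d\nu_\varepsilon=\frac{\mathbf 1_{|z|<\rho}\,d\lambda(z)}{M_\varepsilon(\varepsilon^2+|z|^2)^n}.$$
Then $M_\varepsilon\to\infty$ as $\varepsilon\to0$. The probability measures $\nu_\varepsilon$ have radially decreasing densities and concentrate at $0$. They are mixtures of averages over balls, so they recover the value of an integrable function at a Lebesgue point.

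Write sections as $s(z)\,dz$, and define a holomorphic section of $V(G)^*$ by $\ell_t(s)=\xi(s)(t,0)$. By hypothesis,
$$\Phi_\varepsilon(t)=\log\big(M_\varepsilon\|\ell_t\|_{v_\varepsilon}^2\big)$$
agrees almost everywhere with a psh function.

We have $|s|_h^2e^\varphi\ge|\xi(s)|^2e^{-f_N}$. Jensen's inequality and the sub-mean value inequality for $\log|\xi(s)|^2$ give
$$M_\varepsilon^{-1}\|s\|^2_{v_\varepsilon}\ge\int|\xi(s)|^2e^{-f_N-C|z|^2}d\nu_\varepsilon
\ge|\ell_t(s)|^2\exp\Big(-\int(f_N+C|z|^2)\,d\nu_\varepsilon\Big).$$
Therefore
$$\Phi_\varepsilon(t)\le\int\big(f_N(t,z)+C|z|^2\big)\,d\nu_\varepsilon(z). \tag{8}$$
In particular the $\Phi_\varepsilon$ are uniformly bounded above.

Suppose that $(t,0)$ is good. Then $f_N(t,\cdot)$ is bounded and approximately continuous at $0$. Using (8) for every $N$ gives $\limsup_{\varepsilon\to0}\Phi_\varepsilon(t)\le f(t,0)$.

For the reverse inequality, choose $s$ of finite norm with $|\xi(s)|=|\xi|_{h^*}|s|_h\ne0$ at $(t,0)$. Its integral off $\mathcal N$ stays bounded, so
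$$M_\varepsilon^{-1}\|s\|^2_{v_\varepsilon}\longrightarrow\big(|s|_h^2e^\varphi\big)(t,0).$$
Thus $\liminf\Phi_\varepsilon(t)\ge f(t,0)$.

Consequently $\max(\Phi_\varepsilon,-N)\to f_N(\cdot,0)$ boundedly almost everywhere, and $f_N(\cdot,0)$ is psh as a distribution. Letting $N\to\infty$, we see that $f|_\Sigma$ agrees almost everywhere with a psh function.

**Passage to $X$.** Take a product chart $(t,w)$ and a linear map $\Lambda:\mathbb C^m\to\mathbb C^n$. By Fubini's theorem, the preceding step applies to $\{w=a+\Lambda t\}$ for almost every $a$. Integrating in $a$, the distributional Levi form of $f_N$ is nonnegative in every direction $(\zeta,\Lambda\zeta)$.

As $\Lambda$ varies these directions are dense, so $f_N$ is psh as a distribution. Letting $N\to\infty$, we find that $f$ agrees almost everywhere with a psh function $\tilde f$. Since $f$ is locally bounded above, $\tilde f$ extends across the analytic sets we excluded. For the same reason $\xi$ may have zeros.

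**The modified metric.** This last step is standard; compare [M]. Let $H$ be the locally bounded matrix of $h^*e^{-\varphi}$ in a holomorphic frame. Taking $\xi$ constant shows that the averages of $H$ over shrinking balls decrease to a limit $\tilde H$, which equals $H$ almost everywhere.

For any holomorphic $\xi$, the ball averages of $|\xi|_H^2$ converge at every point both to $|\xi|^2_{\tilde H}$ and to $e^{\tilde f}$. So $\log|\xi|^2_{\tilde H}=\tilde f$ is psh. This identity also shows that the local modifications agree on overlaps. ∎

Only evaluation functionals along sections were used. For a line bundle it is therefore enough to assume semi-positivity of the relative Bergman kernel metrics.

## 6. Proof of Theorem D

Let $\Omega=\{|z|<1\}\subset\mathbb C^n\subset\mathbb P^n$, and fix $x_0=(0,y_0)$.

**The metric.** Apply Lemma 1 at $x_0$ with $\kappa=(2n+2-c)\theta$ and $v=|x|^4-\phi$. Here $x$ denotes coordinates centred at $x_0$, and $\phi$ is a potential of $\kappa$. We get a metric $h_0$ on $G$ such that $R_0=\Theta_{h_0}-c\theta$ vanishes at $x_0$ and is positive elsewhere.

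Choose $\rho\in C^\infty(X)$ equal to $|x|^2$ near $x_0$, and put $h_s=h_0e^{s\rho}$. For $s>0$, the form
$$R_s=\Theta_{h_s}-c\theta=R_0-s\,i\partial\bar\partial\rho$$
is negative definite at $x_0$. There are constants $a\in(0,1]$ and $C_0$ such that, for small $s$,
$$R_s\ge-C_0s\,\theta\ \text{ on }X,\qquad R_s\ge a\theta\ \text{ off }\Omega\times Y. \tag{9}$$

**A uniform inequality.** Let $u\in\mathcal P(c\theta)$ and $y\in Y$. The weight $n\log(1+|z|^2)+u(\cdot,y)$ defines a metric on $\mathcal O_{\mathbb P^n}(n)$ with curvature at least $(n-c)\theta_{FS}$.

The bundle $K_{\mathbb P^n}\otimes\mathcal O(n)=\mathcal O(-1)$ has no nonzero holomorphic section. So a smooth section $w$ of it is the only solution of $\bar\partial w'=\bar\partial w$. Hörmander's estimate then gives
$$\|w\|^2\le(n-c)^{-1}\|\bar\partial w\|^2.$$

Let $\tau$ be a smooth section of $T_X|_{X_y}\otimes K_{X_y}\otimes G$. Let $\chi$ be a cutoff equal to $1$ on $\Omega$ and supported in $\{|z|<2\}$. Apply the last inequality to $\chi$ times each component of $\tau$ in the standard holomorphic frame over $\mathbb C^n\times\{y\}$, using orthonormal bases of $T_yY$ and $(B_Y)_y$. On $\{|z|\le2\}$ the Gram matrices of this frame are uniformly comparable to the identity. We obtain
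$$\int_\Omega|\tau|^2e^{-u}\le C_1J(\tau),\qquad
J(\tau):=\int_{X_y\setminus\Omega}|\tau|^2e^{-u}+\int_{X_y}|\bar\partial\tau|^2e^{-u}. \tag{10}$$
The norms are taken with respect to $\theta$ and $h_s$. The constant $C_1$ is independent of $u$, of $y$, and of $s\in[0,1]$.

**Conclusion.** The curvature of $h_se^{-u}$ is at least $R_s$. Let $\tau$ be a minimizing lift of a nonzero $\sigma\in T_yY\otimes V(G)_y$. By Lemma 2, (9) and (10),
$$\Theta_{V(G)}(\sigma,\sigma)\ge(a-C_0C_1s)\,J(\tau).$$
Since $\tau\ne0$, (10) gives $J(\tau)>0$. So $h=h_s$ has the required properties for all sufficiently small $s>0$. ∎

## References

- **[B]** B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. 169 (2009), 531–560.
- **[D]** J.-P. Demailly, *Singular Hermitian metrics on positive line bundles*, Lecture Notes in Math. 1507 (1992), 87–104.
- **[DNWZ]** F. Deng, J. Ning, Z. Wang, X. Zhou, *Positivity of holomorphic vector bundles in terms of $L^p$-estimates for $\bar\partial$*, Math. Ann. 385 (2023), 575–607.
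- **[LXZ]** Z. Li, W. Xu, X. Zhou, *On the positivity of direct image bundles*; the result is quoted as Theorem 1.2 of [XY2].
- **[LY]** K. Liu, X. Yang, *Curvatures of direct image sheaves of vector bundles and applications I*, arXiv:1303.2701.
- **[M]** S. Matsumura, *A characterization of Griffiths semipositivity by top-degree optimal $\bar\partial$-estimates*, arXiv:2610.25900.
- **[MT]** C. Mourougane, S. Takayama, *Hodge metrics and the curvature of higher direct images*, Ann. Sci. Éc. Norm. Supér. 41 (2008), 905–924.
- **[XY1]** W. Xu, H. Yang, *On the converse of Prékopa's theorem and Berndtsson's theorem*, arXiv:2501.11456.
- **[XY2]** W. Xu, H. Yang, *A converse of Berndtsson's theorem on the positivity of direct images*, arXiv:2601.12825.
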